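\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\RP}{\textsc{RPTree}}
\newcommand{\RPM}{\textsc{RPTree-Max}}
\newcommand{\RPB}{\textsc{RPTree-Bal}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fct}[lem]{Fact}

\title{Optimal Bounds for Random Projection Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \RPM\ of Dasgupta and Freund partitions data with random hyperplanes and adapts to its doubling dimension $d$. We show that, with probability $1-\delta$, it shrinks all its cells by a factor $s\ge2$ within $O(d\log s+\log(1/\delta))$ levels, and that this is optimal in all three parameters. The previous bounds, at constant probability, were $O(d\log d)$ for $s=2$ and $O(d\log s\log sd)$ in general. We also prove a packing lemma with the optimal exponent $O(d)$ and determine the effective aspect ratio of the cells. Finally, we augment the tree so that it keeps the size reduction and packing guarantees and has depth $O(\log n)$ on $n$ points. This answers a question of Dhesi and Kar.
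\end{abstract}

\section{Introduction}
\label{intro}
Space partitioning structures such as $k$-d trees \cite{kdtree} and BBD trees \cite{bbd} lose their usefulness as the dimension grows: in $\R^D$ they may need $D$ levels just to halve the size of a cell. Data with many coordinates, however, often has few degrees of freedom. One would like a tree whose performance depends only on this intrinsic dimension, and which does not have to be told its value.

Dasgupta and Freund \cite{DF} showed that splitting along random directions achieves this. On data of doubling dimension $d$, their \RPM\ halves the size of all cells in $O(d\log d)$ levels. Dhesi and Kar \cite{DK} extended the analysis to arbitrary reduction factors and proved a packing lemma. Random projection trees have also been analyzed for regression \cite{Kpotufe,KD} and for nearest neighbor search \cite{DS}. Related adaptivity results are known for randomly rotated $k$-d trees \cite{Vempala}, for average cell diameters under a covariance assumption \cite{VKD}, and for axis-parallel random cuts of data near an affine subspace \cite{Guha}. The halving bound is sometimes quoted informally as $O(d)$, but to our knowledge the bounds of \cite{DF,DK} are the best that have been proved for \RPM.

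\subsection{Contributions}
We consider the three types of guarantee studied in \cite{DK}. All our results on them concern the unmodified \RPM.
\begin{enumerate}
\item \textbf{Space Partitioning Guarantee}: All cells shrink by a factor $s$ within $O(d\log s)$ levels, compared with $O(d\log s\log sd)$ in \cite{DK}. No binary tree can do better, and the result is new even for $s=2$.
\item \textbf{Packing Guarantee}: A fixed ball of radius $R$ meets at most $(2+R/r)^{O(d)}$ disjoint cells of size greater than $r$, compared with $(R/r)^{O(d\log d\log(dR/r))}$ in \cite{DK}. The exponent is optimal up to a constant factor.
\item \textbf{Bounded Aspect Ratio}: The data in a fixed ball of radius $R$ lies in a single cell of size $O(d^{3/2}R)$, compared with $O(Rd^{3/2}\log d)$ in \cite{DK}. This is also tight.
\end{enumerate}
An \RPM\ on $n$ points can have depth $\Omega(n)$. Dhesi and Kar ask whether some augmentation has depth $o(n)$, preferably polylogarithmic, together with size reduction and packing guarantees. We give one of depth $O(\log n)$, with a constant independent of $d$ and $D$, that retains the first two guarantees above.

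We start from the argument with pairs of covering balls in \cite{DF,DK}. We combine it with an idea from the theory of random hyperplane tessellations. Plan and Vershynin \cite{PV} soften the notion of lying on one side of a hyperplane, and pass from a net to the whole set by an $\ell_1$ estimate; Dirksen and Mendelson \cite{DM} treat hyperplanes with uniform shifts. In those works a single family of hyperplanes, drawn in advance, cuts the whole set, and their number grows polynomially in $s$. At constant accuracy $O(d)$ hyperplanes suffice there, which is the non-adaptive counterpart of our Lemma~\ref{halving}. In a tree, every cell has its own hyperplane, whose position and scale depend on the earlier splits. We handle this by placing weights on the nodes. Other borrowed tools are credited where they are used.

\subsection{Organization of the paper}
Section~\ref{structure} describes the \RPM\ and analyzes a single split. Section~\ref{size} proves the size reduction lemma and its optimality. Section~\ref{packing} treats packing and aspect ratio, and Section~\ref{balanced} presents the tree of logarithmic depth.

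Earlier results appear as \emph{Facts}; they are given for comparison, and our proofs do not use them. We write $B(x,r)$ for the closed ball of radius $r$ about $x$, and $\log$ for the logarithm to base $2$. All constants are absolute, and $0<\delta<1$.

\section{The \RPM\ structure}
\label{structure}
\begin{defn}
A set $S\subset\R^D$ has doubling dimension at most $d$ if, for all $x\in\R^D$ and $r>0$, some $2^d$ balls of radius $r/2$ cover $S\cap B(x,r)$.
\end{defn}
This property passes to subsets. Throughout, $S$ is a set of $n$ points of doubling dimension at most $d$, where $d\ge1$. As in \cite{DF,DK}, a cell is measured by its data. We therefore write $C$ both for a node and for the set of data points in it, and we say that $C$ \emph{meets} a ball if one of these points lies in the ball. We work with diameters. The radius used in \cite{DF,DK} lies between $\diam(C)/2$ and $\diam(C)$, so our bounds transfer to radii with a change of constants.

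A \emph{split} of $C$ is a pair $(f,t)$ with $f:\R^D\to\R$ and $t\in\R$. Its children are $\{x\in C:f(x)<t\}$ and $\{x\in C:f(x)\ge t\}$. An empty child is discarded, but the split still counts as a level. Singletons are leaves. To split $C$, first choose a point $x_0\in C$ and put $\tilde\Delta=\max_{x\in C}\|x-x_0\|$, so that $\diam(C)/2\le\tilde\Delta\le\diam(C)$. We use two rules.
\begin{itemize}
\item \textbf{Projection split.} Draw $v$ uniformly from the unit sphere, or from $\mathcal N(0,I_D/D)$, and put $g=\sqrt D\,v$. Let $f(x)=g\cdot x$. Let $t$ be a median of $f$ on $C$ plus an independent uniform number from $[-6\tilde\Delta,6\tilde\Delta]$.
\item \textbf{Distance split.} Let $f(x)=\|x-x_0\|$ and draw $t$ uniformly from $[\tilde\Delta/8,\tilde\Delta/4]$. The inner child has diameter at most $\diam(C)/2$.
\end{itemize}
The \RPM\ is the tree that uses only projection splits; we have merely rescaled the projections by $\sqrt D$. The following is known about it.

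\begin{fct}[Theorem 3 in \cite{DF}]
\label{df}
For any cell $C$, with probability at least $1/2$, all cells more than $O(d\log d)$ levels below $C$ have at most half its radius.
\end{fct}
\begin{fct}[Theorem 5 in \cite{DK}]
\label{dk}
For any cell $C$ and $s\ge2$, with probability at least $3/4$, all cells more than $O(d\log s\log sd)$ levels below $C$ have at most $1/s$ times its radius.
\end{fct}

Distance splits are needed only in Section~\ref{balanced}. To avoid proving everything twice, we allow them from the start.
\begin{defn}
A tree is \emph{admissible} if it uses the two rules above and never applies a distance split to the outer child of a distance split. The rule and the point $x_0$ used at a cell may be random and may depend on the choices made at its ancestors. All this information is the \emph{history} of the cell. The split is then drawn with fresh randomness, and given the split, the two subtrees are built independently.
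\end{defn}
The \RPM\ is admissible, and so is every subtree of an admissible tree. Statements about a cell and its descendants are always conditional on its history.

\begin{lem}
\label{onesplit}
Let $(f,t)$ be the split of a cell $C$ of diameter $\Delta>0$.
\begin{enumerate}
\item[(a)] If $x,y\in\R^D$, $\|x-y\|\le\ell$ and $\lambda\ge0$, then $\E\, e^{\lambda|f(x)-f(y)|/\ell}\le2e^{\lambda^2/2}$.
\item[(b)] Given $f$, the threshold $t$ has density at most $16/\Delta$. For a projection split the density is at most $1/(6\Delta)$.
\item[(c)] A projection split separates any $x,y\in\R^D$ with probability at most $\|x-y\|/(6\Delta)$. If $x,y\in C$, it separates them with probability at least $\|x-y\|/(64\Delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ be a unit vector. The variable $X=g\cdot u$ is symmetric and $\E X^2=1$. Its even moments are at most those of a standard Gaussian, since on the sphere $\E X^{2j}=(2j-1)!!\,D^j/\prod_{i=0}^{j-1}(D+2i)$. Hence $\E e^{\lambda X}\le e^{\lambda^2/2}$, which gives (a) for projection splits. For distance splits, $f$ is $1$-Lipschitz and $e^\lambda\le2e^{\lambda^2/2}$. Part (b) follows from $\tilde\Delta\ge\Delta/2$. The upper bound in (c) follows from (b) and $\E|X|\le1$.

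For the lower bound, translate so that $x_0=0$, and let $m$ be the median. At least half of the points $z\in C$ have $|g\cdot z|\ge|m|$, so $\E m^4\le6\tilde\Delta^4$. Let $G$ be the event that $|m|$, $|g\cdot x|$ and $|g\cdot y|$ are all at most $3\tilde\Delta$. By Markov's inequality for fourth moments, $G$ fails with probability at most $(6+3+3)/81=4/27$. On $G$, both projections lie in the interval from which $t$ is drawn. Take $u=(x-y)/\|x-y\|$. H\"older's inequality gives $\E|X|\ge(\E X^4)^{-1/2}\ge1/\sqrt3$. Using Cauchy--Schwarz on the complement of $G$, the probability of separation is at least
\[
\frac{\|x-y\|}{12\tilde\Delta}\,\E\big[|X|\mathbf 1_G\big]\ge\frac{\|x-y\|}{12\Delta}\left(\frac1{\sqrt3}-\sqrt{\frac4{27}}\right)=\frac{\|x-y\|}{36\sqrt3\,\Delta}\ge\frac{\|x-y\|}{64\Delta}.\qedhere
\]
\end{proof}

\section{An optimal size reduction lemma for \RPM}
\label{size}
Our principal result is the following.
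\begin{thm}[\textbf{Main}]
\label{main}
Let $C$ be a cell of an \RPM, or of any admissible tree, and suppose that the data in $C$ has doubling dimension at most $d$. For all $s\ge2$ and $k\ge0$, the expected number of cells $k$ levels below $C$ with diameter greater than $\diam(C)/s$ is at most
\[
s^{166d}\,e^{-k/2048}.
\]
Consequently there is a constant $c_1$ such that, with probability at least $1-\delta$, every cell more than $c_1\left(d\log s+\log(1/\delta)\right)$ levels below $C$ has diameter at most $\diam(C)/s$.
\end{thm}

The earlier bounds lose in two places. First, their proofs need covering balls that are rarely cut. A ball of data of radius $\rho$ can project to an interval of length about $\rho\sqrt d$, so $d^{O(d)}$ balls are used. We use only $2^{O(d)}$ balls and allow them to be cut, while keeping track of how deep the cuts go. Second, the proof of Fact~\ref{dk} pays for a union bound at the finest scale during each of its $\log s$ halvings. We instead bound an exponential moment, which multiplies across scales.

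Let $C'$ be a cell $k=k(C')$ levels below $C$, reached through the splits $(f_1,t_1),\dots,(f_k,t_k)$. For a point $p\in\R^D$, let $I$ be the set of those $i$ for which $p$ and $C'$ lie on opposite sides of the $i$-th split. For a ball $B=B(p,\rho)$, define
\[
V(C',p)=\sum_{i\in I}|f_i(p)-t_i|,\qquad Z(C',B)=\max_{x\in C\cap B}\ \sum_{i=1}^k|f_i(x)-f_i(p)|,
\]
with $Z=0$ if $C\cap B$ is empty. Thus $V$ measures how badly $p$ fails to reach $C'$. If $x\in C'$ and $i\in I$, then $t_i$ lies between $f_i(p)$ and $f_i(x)$. Therefore
\begin{equation}
\label{VZ}
V(C',p)\le Z(C',B)\quad\text{whenever $C'$ meets $B$.}
\end{equation}
Also, by Lemma~\ref{onesplit}(b), the split of a cell of diameter greater than $1/2$ satisfies
\begin{equation}
\label{soft}
\E\,e^{-\lambda|f(p)-t|}\le64/\lambda\quad\text{for all $p\in\R^D$ and $\lambda>0$.}
\end{equation}

We control $Z$ by Dudley's chaining method \cite{Dudley}; see \cite{IN} for its use on doubling sets. The bound is strong enough to be summed over all $2^k$ paths.

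\begin{lem}
\label{chain}
For every ball $B=B(p,\rho)$ with $\rho>0$, every $k\ge0$ and every $\lambda\ge0$,
\[
\E\sum_{k(C')=k}e^{\lambda Z(C',B)/\rho}\le4^d\left(4e^{9\lambda^2/2}\right)^k.
\]
For $\lambda=1$ the right side is at most $4^de^{6k}$.
\end{lem}
\begin{proof}
Build a hierarchy of balls with $B$ in generation $0$. For each ball of generation $j-1$, cover its intersection with $C$ by at most $2^d$ balls of radius $2^{-j}\rho$, each meeting that intersection. These form generation $j$. Let $P_j$ be the set of pairs $(u,u')$, where $u$ is the center of a ball of generation $j$ and $u'$ is the center of its parent. Then $|P_j|\le2^{dj}$ and $\|u-u'\|\le3\cdot2^{-j}\rho$. Every $x\in C\cap B$ is the limit of a chain of such centers starting at $p$.

Fix one of the $2^k$ sequences of left and right turns and follow it down from $C$. If the path ends early, set the remaining $f_i$ to zero. Put
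\[
Y_j=\max_{(u,u')\in P_j}\ \sum_{i=1}^k\frac{|f_i(u)-f_i(u')|}{3\cdot2^{-j}\rho}.
\]
The triangle inequality and continuity of the $f_i$ give $Z/\rho\le\sum_{j\ge1}2^{-j}\cdot3Y_j$. Applying Lemma~\ref{onesplit}(a) to the $k$ splits in turn, and bounding the maximum of the exponentials by their sum, gives $\E e^{3\lambda Y_j}\le2^{dj}(2e^{9\lambda^2/2})^k$. Since $\sum_j2^{-j}=1$ and $\sum_jj2^{-j}=2$, H\"older's inequality yields
\[
\E e^{\lambda Z/\rho}\le\prod_{j\ge1}\left(\E e^{3\lambda Y_j}\right)^{2^{-j}}\le4^d\left(2e^{9\lambda^2/2}\right)^k.
\]
Now sum over the $2^k$ sequences.
\end{proof}

From here on we write $\beta=2^{-11}$ and $K=2^{83d}$.

\begin{lem}
\label{halving}
Suppose $\diam(C)\le\Delta$. The expected number of cells $k$ levels below $C$ with diameter greater than $\Delta/2$ is at most $2^{70d}e^{-2\beta k}$.
\end{lem}
\begin{proof}
Scale so that $\Delta=1$, and set
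\[
\gamma=2^{-8},\qquad\lambda=2^{18},\qquad\theta=2^{-30},\qquad\epsilon=2^{-33}.
\]
These satisfy $128/\lambda=2\lambda\theta=\gamma/8$ and $\theta/\epsilon=8$. Cover $C$ by $2^{33d}$ balls of radius $\epsilon$, and fix an ordered pair $B_1=B(p,\epsilon)$, $B_2=B(q,\epsilon)$ of them. Call a cell \emph{alive} if it contains points $x\in B_1$ and $y\in B_2$ with $\|x-y\|>1/2$. The parent of an alive cell below $C$ is alive, and every cell of diameter greater than $1/2$ is alive for some pair of balls. Give each cell the weight
\[
W(C')=\exp\big(-\lambda V(C',p)-\lambda V(C',q)\big).
\]

Consider the split $(f,t)$ of an alive cell, and put $a=e^{-\lambda|f(p)-t|}$ and $b=e^{-\lambda|f(q)-t|}$. If the split separates $p$ from $q$, the weights of the children are $a$ and $b$ times that of the parent. Otherwise they are $1$ and $ab$ times that of the parent. In both cases the two factors sum to at most
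\[
\mathbf 1[\text{$p$ and $q$ are not separated}]+a+b.
\]
By \eqref{soft}, $\E(a+b)\le\gamma/8$. Now suppose that the split is a projection split, and let $x,y$ witness that the cell is alive. By Lemma~\ref{onesplit}(c), $x$ and $y$ are separated with probability at least $1/128$, while each of the pairs $(x,p)$ and $(y,q)$ is separated with probability at most $\epsilon/3$. So $p$ and $q$ are separated with probability at least $1/128-2\epsilon/3\ge\gamma$. The expected sum of the two factors is therefore at most $e^{-\gamma+\gamma/8}$ for a projection split, and at most $e^{\gamma/8}$ for a distance split.

Let $\pi(C')$ be the number of projection splits between $C$ and $C'$. In the following sums, $C'$ ranges over the alive cells $k$ levels below $C$. Induction on $k$ gives $\E\sum W(C')e^{\gamma\pi(C')}\le e^{\gamma k/8}$. The inner child of a distance split has diameter at most $1/2$, so it is not alive. By admissibility, the path to an alive cell thus has no two consecutive distance splits, and $\pi(C')\ge(k-1)/2$. Hence
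\[
\E\sum W(C')\le2e^{-3\gamma k/8}.
\]

We count the alive cells at level $k$ in two groups. Those with $V(C',p)\le\theta k$ and $V(C',q)\le\theta k$ have weight at least $e^{-\gamma k/8}$. Their expected number is at most $2e^{-\gamma k/4}=2e^{-2\beta k}$. By \eqref{VZ}, each remaining one has $Z(C',B_i)/\epsilon>8k$ for $i=1$ or $i=2$. By Lemma~\ref{chain}, their expected number is at most $2\cdot4^de^{6k-8k}$. Summing over the $2^{66d}$ pairs of balls gives at most $2^{66d}(2+2\cdot4^d)e^{-2\beta k}\le2^{70d}e^{-2\beta k}$.
\end{proof}

For $r>0$, the \emph{frontier} $\F_r(C)$ consists of the first cell of diameter at most $r$ on each downward path from $C$. In particular, $\F_r(C)=\{C\}$ if $\diam(C)\le r$. Repeated use of Lemma~\ref{halving} shows that the frontier almost surely partitions $C$.

\begin{lem}
\label{moment}
If $\diam(C)\le\Delta$, then $\displaystyle\E\sum_{C'\in\F_{\Delta/2}(C)}e^{\beta k(C')}\le K$.
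\end{lem}
\begin{proof}
A frontier cell at level $k+1$ is one of at most two children of a cell at level $k$ with diameter greater than $\Delta/2$. By Lemma~\ref{halving}, the expectation is at most
\[
1+\sum_{k\ge0}2e^{\beta(k+1)}\,2^{70d}e^{-2\beta k}=1+\frac{2e^\beta}{1-e^{-\beta}}\,2^{70d}\le2^{13}\cdot2^{70d}\le K.\qedhere
\]
\end{proof}

The last step is the first moment bound familiar from branching random walks \cite{Biggins}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Delta=\diam(C)>0$. The frontier $\F_{\Delta/2^{j+1}}(C)$ is the union of the frontiers $\F_{\Delta/2^{j+1}}(C')$ over $C'\in\F_{\Delta/2^j}(C)$. Whether a cell belongs to $\F_{\Delta/2^j}(C)$ is determined by its history. We may therefore apply Lemma~\ref{moment} below each such cell. Since levels add, induction on $j$ gives
\[
\E\sum_{C'\in\F_{\Delta/2^j}(C)}e^{\beta k(C')}\le K^j.
\]
Take $j=\lceil\log s\rceil\le2\log s$. Every cell at level $k$ with diameter greater than $\Delta/s$ has a descendant in this frontier, and that descendant contributes at least $e^{\beta k}$ to the sum. Different cells at level $k$ have different descendants. So the expected number of such cells is at most $K^je^{-\beta k}\le s^{166d}e^{-k/2048}$. The second claim follows from Markov's inequality, because diameters do not increase down the tree.
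\end{proof}

Both terms in the number of levels are necessary.
\begin{thm}
\label{lower}
For every integer $d\ge1$ and every $s\ge2$, there is a set $S$ of doubling dimension at most $d$ on which every binary partition tree needs at least $\frac13d\log s$ levels to bring all diameters down to $\diam(S)/s$. On a set of two points, the \RPM\ needs $\Omega(\log(1/\delta))$ levels to halve the diameter with probability $1-\delta$.
\end{thm}
\begin{proof}
Let $h=\lfloor(1+\log s)/2\rfloor\ge\frac13\log s$. Take orthonormal vectors $e_w$ indexed by the nonempty words of length at most $h$ over $2^d$ letters. Let $S$ consist of the $2^{dh}$ points $\sum_{j=1}^h4^{-j}e_{w_1\cdots w_j}$, one for each word $w$ of length $h$. Two points whose words first differ in position $j$ are at distance $\sigma_j=(2\sum_{i=j}^h16^{-i})^{1/2}$, and $\sigma_{j+1}\le\sigma_j/4$.

If a ball of radius $r$ contains two or more points of $S$, these points form a set of diameter $\sigma_j\le2r$ for some $j$. They share their first $j-1$ letters. Grouping them by the $j$-th letter gives at most $2^d$ sets of diameter at most $r/2$. So $S$ has doubling dimension at most $d$. Moreover $\sigma_1/\sigma_h<2\cdot4^{h-1}\le s$. Every cell of diameter at most $\diam(S)/s$ is thus a singleton, and $dh$ levels are needed.

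For the second claim, Lemma~\ref{onesplit}(c) shows that two points stay together for $k$ levels with probability at least $(5/6)^k$.
\end{proof}

\section{An optimal packing lemma for \RPM}
\label{packing}
For a ball $B$ and $r>0$, let $P(B,r)$ be the largest number of pairwise disjoint cells that meet $B$ and have diameter greater than $r$. Let $N(B,r)$ be the number of cells of $\F_r(S)$ that meet $B$. Each cell counted by $P$ has a descendant counted by $N$, so $P(B,r)\le N(B,r)$.

\begin{thm}[\textbf{Main}]
\label{pack}
There is a constant $c_2$ such that the following hold in an \RPM, and in any admissible tree. Here $R$ denotes the radius of $B$.
\begin{enumerate}
\item For fixed $B$ and $r$, we have $\E N(B,r)\le(2+R/r)^{c_2d}$.
\item For fixed $B$ and $r$, with probability at least $1-\delta$, we have $N(B,r)\le(2+R/r)^{c_2d}\ln(2/\delta)$.
\item With probability at least $1-\delta$, we have $N(B,r)\le(2+R/r)^{c_2d}\ln(2n/\delta)$ for all $B$ and $r$ simultaneously.
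\end{enumerate}
\end{thm}

The exponent cannot be improved beyond a constant factor. Take the set of Theorem~\ref{lower}, with $R=\diam(S)$, $B\supset S$ and $r=R/s$. There are at least $2^{dh}-1$ cells of diameter greater than $r$. By Theorem~\ref{main}, with probability at least $1/2$ they all lie in the first $H=O(d\log s)$ levels. The minimal ones among them are disjoint and number at least $(2^{dh}-1)/H$. This is $(R/r)^{\Omega(d)}$ once $d\log s$ is large.

The proof in \cite{DK} finds one cell that contains all the data in $B$ and counts its descendants. As Section~\ref{aspect} shows, this cell can be larger than $B$ by a factor of order $d^{3/2}$, which would cost an extra factor $d^{O(d)}$. We instead follow all the pieces of $B$, and show that they multiply slowly while the cells are large.

\begin{lem}
\label{phase}
There is a constant $c_3$ such that, if $\diam(C)\le\Delta$ and $B=B(z,R)$, the expected number of cells of $\F_{\Delta/2}(C)$ that meet $B$ is at most $K^{\min\{1,\,c_3\sqrt{R/\Delta}\}}$.
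\end{lem}
\begin{proof}
Scale so that $\Delta=1$, write $\F=\F_{1/2}(C)$, and let $c_3=1+71/\beta$. The case $R=0$ is trivial, and Lemma~\ref{moment} always gives the bound $K$. So assume $0<c_3\sqrt R<1$, and put $\lambda=1/\sqrt R$. For a cell $C'$ at level $k$ define
\[
W_1=e^{-\lambda V(C',z)-64k/\lambda},\qquad W_2=e^{Z(C',B)/R-7k},\qquad W_3=e^{\beta k}.
\]
When a cell of diameter greater than $1/2$ is split, the total $W_1$-weight of its children is at most $(1+e^{-\lambda|f(z)-t|})e^{-64/\lambda}$ times its own. By \eqref{soft}, this factor has expectation at most $1$. So the total weight of the frontier cells down to any fixed level has expectation at most $1$, and monotone convergence gives $\E\sum_\F W_1\le1$. Lemma~\ref{chain} gives $\E\sum_\F W_2\le4^d\sum_{k\ge0}e^{-k}\le K$. Lemma~\ref{moment} gives $\E\sum_\F W_3\le K$.

Let $a_2=\sqrt R$, $a_3=71\sqrt R/\beta$ and $a_1=1-a_2-a_3>0$. If $C'$ meets $B$, then by \eqref{VZ},
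\[
\ln\left(W_1^{a_1}W_2^{a_2}W_3^{a_3}\right)=\lambda\big(Z(C',B)-a_1V(C',z)\big)+k\sqrt R\,(71-7-64a_1)\ge0.
\]
By H\"older's inequality, the expected number of such cells in $\F$ is at most
\[
\E\sum_\F W_1^{a_1}W_2^{a_2}W_3^{a_3}\le\prod_{i=1}^3\Big(\E\sum_\F W_i\Big)^{a_i}\le K^{a_2+a_3}=K^{c_3\sqrt R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pack}]
Choose $J\ge1$ with $2^Jr\ge\diam(S)$. Apply Lemma~\ref{phase} with $\Delta=2^jr$ to the cells of $\F_{2^jr}(S)$ that meet $B$, for $j=J,\dots,1$. This gives
\[
\log_K\E N(B,r)\le\sum_{j\ge1}\min\Big\{1,\,c_3\sqrt{R/(2^jr)}\Big\}\le\log(2+c_3^2R/r)+4.
\]
Hence $\E N(B,r)\le\mu$ for some $\mu=(2+R/r)^{O(d)}$, which proves part 1. The same $\mu$ works for every admissible tree on every subset of $S$.

For part 2 we adapt the tree-graph bounds of Aizenman and Newman \cite{AN}. Write $N=N(B,r)$, and let $M_\ell$ be the supremum of $\E\binom N\ell$ over all these trees, so that $M_1\le\mu$. Call a cell a \emph{fork} if its diameter exceeds $r$ and both its children meet $B$. There are at most $N$ forks. The lowest common ancestor of any $\ell\ge2$ of the cells counted by $N$ is a fork. Given the split at a fork, its two subtrees are independent. Therefore
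\[
M_\ell\le\mu\sum_{i=1}^{\ell-1}M_iM_{\ell-i}.
\]
Comparison with the recurrence for the Catalan numbers gives $M_\ell\le4^{\ell-1}\mu^{2\ell-1}\le(4\mu^2)^\ell$. With $\eta=1/(8\mu^2)$ we obtain $\E(1+\eta)^N\le\sum_{\ell\ge0}2^{-\ell}=2$. Since $\ln(1+\eta)\ge\eta/2$, Markov's inequality shows that $N\le16\mu^2\ln(2/\delta)$ with probability at least $1-\delta$.

For part 3, we may assume that $B$ meets $S$ and that $r<\diam(S)$, since otherwise $N(B,r)\le1$. Pick $p\in S\cap B$ and let $R'=\max_{x\in S\cap B}\|x-p\|\le2R$. Let $r'$ be the smallest distance between two data points that exceeds $r$. The function $N(B,\cdot)$ is non-increasing and is constant on $[r,r')$. Hence $N(B,r)\le N(B(p,R'),r'/2)$, and $R'/(r'/2)\le4R/r$. There are at most $n^4$ triples $(p,R',r')$. Apply part 2 to each with failure probability $\delta/n^4$, and enlarge $c_2$.
\end{proof}

\subsection{The effective aspect ratio of \RPM\ cells}
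\label{aspect}
Following \cite{DK}, we compare the radius of a ball with the size of the smallest cell that contains all its data.

\begin{thm}
\label{aspectthm}
Let $B$ be a fixed ball of radius $R$ that meets $S$. The probability that no \RPM\ cell of diameter at most $r$ contains $S\cap B$ is $O(d^{3/2}R/r)$. Conversely, for all large integers $d$ there are a set $S$ of doubling dimension at most $d+2$ and a ball $B$ of radius $1$ such that, with probability at least $0.9$, every cell containing $S\cap B$ has diameter at least $d^{3/2}/1000$.
\end{thm}
\begin{proof}
Assume $R>0$. Lemma~\ref{chain} with $k=1$ and $\lambda=\sqrt d$, together with Jensen's inequality, gives $\E Z\le8R\sqrt d$ for a single split. The data in $B$ projects into an interval of length $2Z$. By Lemma~\ref{onesplit}(b), a cell of diameter $\Delta$ therefore divides this data with probability at most $3R\sqrt d/\Delta$ (compare Lemma 6 of \cite{DK}). Follow the path of one point of $S\cap B$. By Lemma~\ref{halving}, the expected number of cells on it with diameter in $(2^{j-1}r,2^jr]$ is at most $\sum_{k\ge0}\min\{1,2^{70d}e^{-2\beta k}\}=O(d)$. Summing over $j\ge1$ proves the first claim.

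For the converse, let $D=2^d$, $L=d^{3/2}/1000$ and $B=B(0,1)$. Let $S$ consist of the origin and the points $e_i$ and $Le_i$ for $1\le i\le D$. Then $|S|\le2^{d+2}$. Consider the first $k=\lfloor d/2\rfloor$ directions $g_1,\dots,g_k$ on the path of the origin, adding independent ones if the path ends early. The signs of their coordinates are independent and uniform. With probability at least $1-2^k\exp(-2^{d-k})=1-o(1)$, every pattern in $\{\pm1\}^k$ occurs as the signs of $(g_1\cdot e_i,\dots,g_k\cdot e_i)$ for some $i$. In that case, whatever the thresholds, some $Le_i$ stays with the origin through these $k$ splits, and the cells they produce on this path have diameter at least $L$.

If a cell contains $S\cap B$, these points form a strict majority of it, so the range of their projections contains the median. For large $d$, this range has length at least $\max_i|g\cdot e_i|\ge\sqrt d/2$ with probability at least $1/2$. Since $\tilde\Delta\le\sqrt2L$, the split divides $S\cap B$ with probability at least
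\[
\frac12\min\left\{\frac12,\frac{\sqrt d}{24\sqrt2L}\right\}\ge\frac{14}d.
\]
So $S\cap B$ survives all $k$ splits undivided with probability at most $e^{-6}$. The claim follows.
\end{proof}

This also shows that some dependence on $n$ is necessary in part 3 of Theorem~\ref{pack}. Fix $M$ and let $Q=\{0,1\}\times\{1/M,2/M,\dots,1\}\subset\R^2$. With some probability $\alpha>0$, the first splits of $Q$ are nearly horizontal and turn each of its $M$ rows into a cell. Take $\lceil2/\alpha\rceil$ translates of $Q$. If they are far enough apart, Theorem~\ref{aspectthm} shows that all of them become cells with probability at least $0.9$, and they are then split independently. So with probability greater than $1/2$, some ball of radius $1$ meets $M$ disjoint cells of diameter $1$.

\section{An \RP\ of logarithmic depth}
\label{balanced}
The usual way to bound the depth is to interleave median splits, as in \cite{Kpotufe}. Such splits can cut a small, heavily populated ball again and again while its cells are still large, and \cite{DK} identifies this as the obstacle to a packing lemma. We balance with spheres instead. Splits by distance already appear in vantage point trees \cite{Yianilos} and in the \textsc{RPTree-Mean} of \cite{DF}, and they play the role here that shrinking plays in BBD trees \cite{bbd}.

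The tree \RPB\ is built in rounds, without knowledge of $d$. A round on a cell $A$ with at least two points has three steps.
\begin{enumerate}
\item \textbf{Peel.} Choose a pivot $x_0\in A$ uniformly at random, and put $T_1=A$. While $|T_j|\ge2$, draw a distance split of $T_j$ about $x_0$. Denote its value of $\tilde\Delta$ by $\Delta_j$, its threshold by $t_j$, its outer child by $A_j$ and its inner child by $T_{j+1}$. The process ends with $T_m=\{x_0\}$, and we put $A_m=T_m$. Call $A_1,\dots,A_m$ the \emph{shells}, and call a union of two or more consecutive shells a \emph{run}.
\item \textbf{Balance.} Insert the spheres $\|x-x_0\|=t_j$ into the tree in stages, starting from the run $A$. A stage first splits off the outermost shell of the current run. If a run remains, the stage picks a shell in it such that the shells on either side hold at most half of its points, and isolates that shell with at most two more splits. Any runs left over begin new stages.
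\item \textbf{Project.} Apply one projection split to each shell with at least two points. Start a new round on each resulting cell with at least two points.
\end{enumerate}
Every node tests a single hyperplane or a single sphere. Step 2 is a form of weight-balanced search \cite{Mehlhorn}.

\begin{thm}[\textbf{Main}]
\label{bal}
The \RPB\ has the following properties.
\begin{enumerate}
\item \textbf{Bounded Depth}: With probability at least $1-\delta$, its depth is $O(\log(n/\delta))$. This holds for every set of $n$ points, whatever its dimension.
\item \textbf{Packing Guarantee}: $P(B,r)$ satisfies all three bounds of Theorem~\ref{pack}.
\item \textbf{Space Partitioning Guarantee}: For any cell $U$ and $s\ge2$, with probability at least $1-\delta$, every cell more than $O(d\log s+\log(1/\delta))$ levels below $U$ has diameter at most $\diam(U)/s$.
\end{enumerate}
\end{thm}

We compare \RPB\ with the \emph{chain tree}, which uses the same random choices but keeps the distance splits in their original order, so that $T_j$ has children $A_j$ and $T_{j+1}$. The chain tree is admissible, and it has the same shells as \RPB. We need two lemmas.

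\begin{lem}
\label{shell}
In \RPB, the shell $A_l$ lies at most $3+3\log(|A|/|A_l|)$ levels below $A$. If a cell $U$ is the run $A_i\cup\dots\cup A_j$ and $i\le l\le j$, then $A_l$ lies at most $3(l-i+1)$ levels below $U$.
\end{lem}
\begin{proof}
A stage uses at most three levels, and every run it leaves has at most half as many points as the run it started from. This gives the first bound. For the second, at most two levels finish any stage in progress at $U$. Each later stage on the path to $A_l$ removes the outermost shell, and once $A_l$ is outermost one level suffices. The total is at most $2+3(l-i)+1$.
\end{proof}

\begin{lem}
\label{pairs}
In expectation, a round on $A$ separates at least a $2^{-12}$ fraction of the pairs of distinct points of $A$.
\end{lem}
\begin{proof}
Call a pair $\{x,y\}$ \emph{long} if $\|x-y\|\ge\max\{\|x-x_0\|,\|y-x_0\|\}$. A pair containing the pivot is long. In any triple of distinct points, the longest side is long when the third point is the pivot. So the expected fraction of long pairs is at least $1/3$.

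A long pair whose points lie in different shells is separated. If both points lie in $A_j$, then $j<m$ and
\[
\diam(A_j)\le2\Delta_j\le16t_j\le16\|x-x_0\|\le16\|x-y\|.
\]
By Lemma~\ref{onesplit}(c), step 3 then separates them with probability at least $2^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bal}]
\emph{Depth.} By Lemma~\ref{pairs}, the expected number of pairs still together after $k$ rounds is at most $n^2(1-2^{-12})^k$. So with probability at least $1-\delta$, every path has at most $k=\lceil2^{12}\ln(n^2/\delta)\rceil$ rounds. By Lemma~\ref{shell}, a round that passes from $A$ through $A_l$ uses at most $4+3\log(|A|/|A_l|)$ levels. The next round starts from a subset of $A_l$, so the logarithms telescope. The depth is at most $4k+3\log n$.

\emph{Packing.} We show that $P(B,r)$ for \RPB\ is at most $N(B,r)$ for the chain tree. Define the \emph{core} of a cell of the chain tree to be $A_l$ if the cell is some $T_l$ with $l\ge2$, and to be the cell itself otherwise. Cores are nonempty.

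Let $U$ be a cell of \RPB\ with diameter greater than $r$, and let $x\in U\cap B$. Let $F$ be the cell containing $x$ in the frontier $\F_r(S)$ of the chain tree. We claim that $U$ contains the core of $F$. If $U$ is a shell, it is a cell of the chain tree, and $F\subset U$. Otherwise $U$ is a run $A_i\cup\dots\cup A_j$. Since $T_i\supset U$ has diameter greater than $r$, the cell $F$ is a proper descendant of $T_i$. As $x\in F$, either $F$ lies within one of the shells of $U$, or $F=T_l$ with $i<l\le j$. The claim holds in both cases. Disjoint cells $U$ therefore give different cells $F$, each of which meets $B$. Now apply Theorem~\ref{pack}.

\emph{Size reduction.} Suppose first that $U$ is a shell. Each later round reaches its shell $A_l$, for $l<m$, in exactly $l$ levels of the chain tree and in at most $3l$ levels of \RPB. A run beginning with $A_i$ is an ancestor of $A_i$ in \RPB, so it lies at most $3i$ levels into its round. It is contained in $T_i$, which lies $i-1$ levels into that round of the chain tree. Hence every non-singleton cell $k$ levels below $U$ is contained in a cell at least $k/3-1$ levels below $U$ in the chain tree. The claim follows from Theorem~\ref{main}.

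Now let $U$ be a run $A_i\cup\dots\cup A_j$, and condition on all the shells of its round. Put $h=\lceil\log s\rceil+1$. The run contains a point at distance $\Delta_i$ from the pivot and a point at distance at most $\Delta_i/4$ from it, so $\diam(U)\ge\frac34\Delta_i$. Each inner child has at most a quarter of the value of $\tilde\Delta$ of its parent. So if $T_{i+h}$ exists,
\[
\diam(T_{i+h})\le2\cdot4^{-h}\Delta_i\le\diam(U)/s.
\]
A cell below $U$ with larger diameter must therefore be an ancestor or a descendant of a shell $A_l\subset U$ with $l<i+h$. By Lemma~\ref{shell}, these shells lie at most $3h$ levels below $U$. Apply the first case to each of them with failure probability $\delta/h$. The total number of levels is $3h+O(d\log s+\log(h/\delta))=O(d\log s+\log(1/\delta))$.
\end{proof}

\section{Conclusion}
In the worst case, the \RPM\ needs $\Theta(d\log s+\log(1/\delta))$ levels to reduce all its cells by a factor $s$ (Theorems~\ref{main} and~\ref{lower}). Its packing exponent is $\Theta(d)$ (Theorem~\ref{pack}), and its effective aspect ratio is $\Theta(d^{3/2})$ (Theorem~\ref{aspectthm}). Adding splits by distance gives logarithmic depth while preserving the size reduction and packing bounds (Theorem~\ref{bal}).

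Our constants are large, and we have not tried to optimize them. Our guarantees are also probabilistic, whereas those of BBD trees hold always and for every ball. We leave two questions open.
\begin{enumerate}
\item Can a tree with equally simple splits have depth $O(\log n)$, size reduction in $O(d\log s)$ levels, and a packing bound $(2+R/r)^{O(d)}$ for all balls at once, with no dependence on $n$? Section~\ref{aspect} shows that the \RPM\ itself does not have the last property.
\item Can the guarantees of Theorem~\ref{bal} be obtained using hyperplanes alone?
\end{enumerate}

\end{document}
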